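# Exact Correction to Scaling for Coupled Nonequilibrium Interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two coupled 1+1 dimensional KPZ interfaces at couplings that admit a Cole–Hopf transformation but violate the fluctuation-dissipation relation. We determine the leading correction to KPZ scaling exactly. The covariance of the two normal modes grows as $t^{1/3}$, and their cross structure function grows as $|x|^{1/2}$. For every nondegenerate noise, both are given by first-order perturbation theory with a single finite renormalized amplitude. The scaling functions are quadratic in the Prähofer–Spohn function. In particular, the steady state has no finite correlation length.

Two interfaces growing in contact are described by the equations of Barabási [1], which extend those of Ertaş and Kardar [2]:

$$\partial_th_i=\nu_i\partial_x^2h_i+\lambda_i(\partial_xh_i)^2+\gamma_i\,\partial_xh_0\,\partial_xh_1+\varphi_i(\partial_xh_{1-i})^2+\eta_i .\tag{1}$$

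Here $i=0,1$, and the $\eta_i$ are independent white noises of strength $D_i$. The steady state is Gaussian on the fluctuation-dissipation (FD) subspace $2\varphi_i\nu_iD_{1-i}=\gamma_{1-i}\nu_{1-i}D_i$. Ref. [1] found that the one-loop flow approaches this subspace when all couplings have the same sign, and inferred $\chi=1/2$, $z=3/2$. Off the subspace no general formula for the steady state is known.

In this paper the approach to a Gaussian fixed point is solved without a loop expansion, for all couplings that admit a real Cole–Hopf transformation [2,3]. We obtain the correction exponent and the full scaling functions, with a power-law bound on the error.

Roy, Dhar, Kulkarni and Spohn [4] have proposed a phase diagram for (1), assuming that the steady state has a finite correlation length. For Cole–Hopf couplings they argue heuristically that the normal modes become independent, in agreement with simulations [5]. This is the disorder chaos problem for directed polymers [6]. Rigorous work has located the onset of chaos [7], and has established noise sensitivity and asymptotic independence in related settings [8]. To our knowledge, it does not determine the size of the residual correlation.

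*The Model –* Let $\nu_0=\nu_1$, and suppose that two independent linear combinations $H_\pm$ of $h_0,h_1$ diagonalize the nonlinearity. This holds on a four-dimensional submanifold of the six couplings. Then

$$\partial_tH_\pm=\nu_\pm\partial_x^2H_\pm+\mu_\pm(\partial_xH_\pm)^2+\sqrt{A_\pm}\,\xi_\pm ,\tag{2}$$

where $\xi_\pm$ are standard white noises with correlation coefficient $\rho\in(-1,1)$. The FD relations hold exactly when $\rho=0$. We also allow $\nu_+\ne\nu_-$, choose signs so that $\mu_\pm>0$, and use Cole–Hopf solutions.

For example, symmetric couplings are of this type when $\gamma=-2\varphi$ and $-1/3<\varphi/\lambda<1$. Up to an overall sign,

$$H_\pm=h_0+h_1\pm k(h_0-h_1),\qquad k^2=\frac{\lambda+3\varphi}{\lambda-\varphi},\qquad \rho=-\frac{2\varphi}{\lambda+\varphi}.\tag{3}$$

This plane meets the region $\lambda,\varphi<0<\gamma$, where the flow of [1] was inconclusive.

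We start the modes from independent Brownian profiles, pinned at $x=0$, each with its stationary variance. Let $S_\pm(y,t)$ be their slope correlators, normalized to unit mass. Write $\delta_xF(y)=F(y+x)-F(y)$ and define

$$K(t)={\rm Cov}\big(H_+(0,t),H_-(0,t)\big),\qquad \Sigma(x,t)=\mathbb E\big[\delta_xH_+(0,t)\,\delta_xH_-(0,t)\big].$$

The steady state is the limit $t\to\infty$ [9].

**Theorem.** *There is a function $m(\rho)$, analytic for $|\rho|<1$ and positive on $(-1,1)$, with $m(0)=1$ and the following property. Put $D_\times=\rho\,m(\rho)\sqrt{A_+A_-}$. For each $\rho\in(-1,1)$ there is $c>0$ such that, for $t,|x|\ge1$,*

$$K(t)=D_\times\int_0^td\tau\int S_+S_-\,dy+O(t^{1/3-c}),\tag{4}$$

$$\Sigma(x,t)=D_\times\int_0^td\tau\int\delta_xS_+\,\delta_xS_-\,dy+O\big(\min(t,|x|^{3/2})^{1/3-c}\big).\tag{5}$$

*Equation (5) includes $t=\infty$. If $\Gamma=2\mu_\pm\sqrt{A_\pm/\nu_\pm}$ is the same for both modes, as in (3), then for $\rho\neq0$*

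$$K(t)\sim\frac{3D_\times}{\Gamma^{2/3}}\,t^{1/3}\int f_{\rm KPZ}^2,\qquad \Sigma(x,\infty)\sim3\sqrt{\frac2\pi}\,\frac{D_\times}{\Gamma}\,|x|^{1/2}\int_0^\infty u^{1/2}\hat f_{\rm KPZ}(u)^2du,\tag{6}$$

*where $f_{\rm KPZ}$ is the Prähofer–Spohn function [10].*

The proof first bounds the overlap of two polymers up to a factor $t^{o(1)}$. It then shows that the overlap factorizes into a macroscopic part and a local constant. We borrow the use of hypercontractivity and of annuli from the theory of noise sensitivity [11], and the comparison with tilted stationary solutions from [12]. The Bessel structure near the polymer is known from [13].

*Polymer Representation –* A change of units turns each mode into $\partial_th=\frac12\partial_x^2h+\frac12(\partial_xh)^2+\xi$. We use these units until the last step.

Consider a time slab of duration $T$ with a profile $B$ at its bottom. Let $Z(x|y)$ be the Green function of the stochastic heat equation across the slab. The profile at the top and the endpoint density of the polymer from $x$ are

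$$\mathcal TB(x)=\ln\int Z(x|y)e^{B(y)}dy,\qquad q^x(y)=Z(x|y)\,e^{B(y)-\mathcal TB(x)} .$$

For Brownian $B$, Gaussian integration by parts gives $\mathbb E\,q^x(y)=S(y-x,T)$. We write $P^x(y)=\mathbb E[q^x(y)\mid B]$. Five published facts are used.

**F1** [14]. $Z$ is continuous and positive, and its law is invariant under translations and time reversal. The process $y\mapsto Z(x|y)e^{(x-y)^2/2T}$ is stationary, with a law independent of $x$. For $x<x'$, the ratio $Z(x'|y)/Z(x|y)$ increases with $y$.

Thus, for Brownian $B$, adding $\theta y$ to $B$ shifts the law of the endpoint by $\theta T$. Also, $\psi(\theta)=\mathcal T(B+\theta y)(0)$ has the law of $\mathcal TB(\theta T)+\theta^2T/2$.

**F2** [15]. For Brownian $B$ and $T,v\ge1$,
$$\mathbb P\big(|\mathcal TB(x)-B(x)+T/24|>vT^{1/3}\big)\le Ce^{-cv}.$$

**F3** [16]. Let $B_\pm$ be independent Brownian motions with drifts $\pm\theta$, and set
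$$F_-=B_-,\qquad F_+(x)=B_-(x)+\ln\int_{-\infty}^xe^{B_+-B_-}.$$
Then $F_+$ is Brownian with drift $\theta$, and the joint law of the increments of $(F_-,F_+)$ is invariant under $\mathcal T$. The variable $\Theta(a)=(F_+-F_-)'(a)$ is Gamma distributed with shape $2\theta$. Moreover, $\Theta(a)$, the increments of $F_+$ to the left of $a$, and those of $F_-$ to the right of $a$ are independent.

**F4** [17]. The curve $g(y)=\ln Z(0|y)$ can be coupled to a continuous curve $g_2$ as follows. Given $g_2$ and the values of $g$ outside an interval, $g$ inside it is a Brownian bridge weighted by $\exp(-\int e^{g_2-g})$.

**F5** [18]. We have $S=\frac12\partial_y^2{\rm Var}\,h(y,T)$, and the rescaled heights converge to the Baik–Rains laws. With F2, this shows that $S$, rescaled by the length $(\sqrt2\,T)^{2/3}$, converges weakly to $f_{\rm KPZ}$.

Let $\Phi$ be a function of the noise and of independent auxiliary data, such as initial profiles. Let $\Phi_n$ be the $n$th Wiener chaos component of $\mathbb E[\Phi\mid\xi]$. Set

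$$\langle\Phi,\Psi\rangle_\rho=\sum_{n\ge0}\rho^n\,\mathbb E[\Phi_n\Psi_n],\qquad [\![\Phi]\!]_r^2=\langle\Phi,\Phi\rangle_r\quad(0<r<1).$$

The bracket is the expected product of $\Phi$ and $\Psi$ when their noises have correlation $\rho$ and their auxiliary data are independent. Hence $|\Phi|\le\Psi$ implies $[\![\Phi]\!]_r\le[\![\Psi]\!]_r$. Averaging over part of the noise decreases the seminorm, and $\ln[\![\Phi]\!]_r$ is convex in $\ln r$. Nelson's hypercontractive inequality and the Clark–Ocone formula give

$$[\![\Phi]\!]_r\le\|\Phi\|_{L^{1+r}}\le\|\Phi\|_{L^1}^{1-\alpha}\|\Phi\|_{L^2}^{\alpha},\qquad\alpha=\frac{2r}{1+r}<1,\tag{7}$$

$$\langle\Phi-\mathbb E\Phi,\Psi\rangle_\rho=\rho\iint\big\langle\mathbb E[\mathcal D_{y,s}\Phi\mid\mathcal F_s],\mathbb E[\mathcal D_{y,s}\Psi\mid\mathcal F_s]\big\rangle_\rho\,dy\,ds .\tag{8}$$

Here $\mathcal D$ is the derivative with respect to the noise, and $\mathcal F_s$ contains the auxiliary data and the noise before time $s$. For $\Phi=h(x,t)$, the conditional derivative is $P^x(y)$ for the slab $[s,t]$.

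**Lemma 1.** *Let $T\ge1$ and let $B$ be Brownian.*

(a) *$\int_{|y|>vT^{2/3}}S\,dy\le Ce^{-cv}$.*

(b) *$|\hat S(k,T)|\le C(1+T^{2/3}|k|)^{-7/8}$. Also $\int S^2\asymp T^{-2/3}$ and $\int S^3\le CT^{-4/3}$.*

(c) *For $|x|\le T$, $P^x(y)\le CT\mathcal N(1+|y|)^2$, where $\mathbb E\mathcal N^4\le C$.*

(d) *With probability at least $1-16bT/d^2$, some interval of length $2d$ carries all but $4e^{-4b}$ of the mass of $q^0$.*

*Proof.* (a) The mass of $q^0$ beyond $vT^{2/3}$ is at most $\exp[\psi(T^{-1/3})-\psi(0)-vT^{1/3}]$. Apply F1 and F2, and reflect.

(b) Let $|a|=\delta T^{2/3}$ with $\delta\le1$. Tilting $B$ by $ay/T$ shifts $S$ by $a$. Cut the tilt off outside $|y|\le vT^{2/3}$. By Cameron–Martin, the truncated tilt changes the law of $B$ by at most $C\delta\sqrt v$ in total variation. By (a), the truncation changes the endpoint law by at most $C\delta\sqrt v+Ce^{-cv}$.

Choosing $v=C\ln(2/\delta)$ gives $\|\delta_aS\|_{L^1}\le C\delta^{7/8}$. Now take $a=\pi/k$. The upper bounds on the integrals follow from Hausdorff–Young, and the lower bound follows from (a).

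(c) For a stationary process $A$, averaging over translations gives $\mathbb E[e^{A(0)}/\int_{-b}^be^A]\le1/b$. Apply this to the process in F1 with $b=1/(1+|y-x|)$. Take $\mathcal N=\sup_y\exp({\rm osc}_{[y-1,y+1]}B)/(1+|y|)$.

(d) Let $\theta=8b/d$ and $E=\psi(\theta)+\psi(-\theta)-2\psi(0)\ge0$. By F1, $\mathbb EE=\theta^2T$, so $E\le4b$ with the stated probability. For independent samples $X,X'$ from $q^0$, the mean of $e^{\theta(X-X')}$ is $e^E$. Hence $X-X'>d$ has probability at most $e^{-4b}$. Center the interval at a median. ∎

From now on $\tau$ is large, and

$$L=\tau^{2/3},\qquad\Lambda=(\ln\tau)^2,\qquad\bar L=3\Lambda L.$$

We write $a\lesssim b$ for $a\le\Lambda^Cb$. *Negligible* means $O(\tau^{-n})$ for every $n$. *Typically* means outside an event of negligible probability. Polynomially many such events may be discarded together.

We also use the elementary bound that a Brownian motion with drift at least $-\theta$, $\theta\ge0$, stays below $b$ for a length $\ell$ with probability at most

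$$Cb\,(\theta+\ell^{-1/2}).\tag{9}$$

**Lemma 2.** *Evolve an independent pair from F3, with $\theta=80\Lambda T^{-1/3}$, through a slab of duration $T\ge1$. Call the result $F_\pm$, and put $w=20\Lambda T^{2/3}$. Typically, on all subintervals of $[-w/2,w/2]$, the increments of $\ln Z(\cdot|a)$ for $|a|\le w$, and those of $\mathcal TB$ for Brownian $B$, lie between the increments of $F_-$ and $F_+$, up to negligible errors.*

*For $1\le d\le w$, the difference $F_+-F_-$ typically varies negligibly on $[a,a+d]$ unless $\Theta(a)\ge\exp(-\Lambda^C\sqrt d)$. This exception has probability $\lesssim\sqrt d\,T^{-1/3}$.*

*Proof.* For $x<x'$, the function $Q(y)=Z(x'|y)/Z(x|y)$ is increasing. The exponential of an evolved increment is the mean of $Q$ under $q^x$, and its inverse is the mean of $1/Q$ under $q^{x'}$.

Use Lemma 1(a), Markov's inequality and the stochastic monotonicity of $q^x$ in $x$. Up to negligible mass, polymers from $[-w/2,w/2]$ typically end left of $-w$ for $F_-$, right of $w$ for $F_+$, and inside $[-w,w]$ for $B$. This proves the first claim.

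By F3, the increment of $F_+-F_-$ is
$$\ln\Big(1+\Theta(a)\int_a^{a+d}e^{V(x)-V(a)}dx\Big),$$
where $V$ is Brownian with variance 2 and drift $2\theta$. Typically the exponent is $\lesssim\sqrt d$. Finally, $\mathbb P(\Theta\ge e^{-v})\le C\theta v$ for $v\ge1$. ∎

In particular, these profiles inherit the Brownian modulus of continuity on lengths between $\Lambda^{-2}$ and $w$.

*Overlap of Two Polymers –* Let $f$ be the profile at time $0$, grown from Brownian data at time $-s$. Let the polymer start at $(x,\tau)$, and put
$$P^x(y)=\mathbb E[q^x(y)\mid f],\qquad\Delta^x(y)=\mathbb E\big[|q^x(y)-q^0(y)|\bigm|f\big].$$
Let $\vartheta_y$ recenter the noise at $y$.

**Lemma 3.** *Fix $r<1$. Let $\tau^{1/2}\le R\le L$ and $s\ge R^{3/2}$. There is a function $U_R\ge0$ of the noise in $[-R^{3/2},0]$ with $[\![U_R]\!]_r\le\tau^{o(1)}/R$ such that, for $1\le|x|\le L$,*

$$P^0(y)\le\mathbf 1_{|y|\le\bar L}\,U_R\circ\vartheta_y,\qquad\Delta^x(y)\lesssim(|x|/L)^{1/2}\,\mathbf 1_{|y|\le\bar L}\,U_R\circ\vartheta_y .$$

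*These inequalities hold up to remainders that are negligible in $L^1(\mathbb P\otimes dy)$ and $L^2(\mathbb P\otimes dy)$.*

*Proof.* The remainders can be taken below $P^0+P^x$. By Lemma 1(a,c) and Cauchy–Schwarz, it suffices to control them in $L^1$.

Cut the polymer at time $\tau/2$:
$$q^x(y)=\int q^x_{\rm top}(a)\,q^a_{\rm bot}(y)\,da .$$
By Lemma 1(a) we may restrict to $|a|\le2\Lambda L$ and $|y|\le\bar L$.

Apply Lemma 2 to $[0,\tau/2]$ with time reversed. Let $G(z)$ be the increment from $y$ to $y+z$ of the resulting $F_-$ when $z>0$, and of $F_+$ when $z<0$. By F3, its two halves are independent Brownian motions with drifts of size $\lesssim L^{-1/2}$. They are independent of $f$. With $W(z)=f(y+z)-f(y)+G(z)$, typically for all $a$ and $y$,

$$q^a_{\rm bot}(y)\le2\Big/\!\int_{-R}^Re^W .$$

Next apply Lemma 2 to $[\tau/2,\tau]$. It shows that $\|q^x_{\rm top}-q^0_{\rm top}\|_{L^1}$ is typically negligible outside an event of probability $\lesssim(|x|/L)^{1/2}$. That event is independent of $W$.

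Both claims therefore reduce to bounding $1/\int e^W$. Its moments are bounded, by Jensen's inequality. By the modulus of continuity of $W$, it is $\lesssim\mathbf 1\{\max_{|z|\le R}W\le\Lambda\}$, up to an error of negligible mean.

Set $y=0$ and $\sigma=(1-\alpha)/10$. Starting from $R$, repeatedly replace a scale $u'$ by $u=u'^{\,1-\sigma}$, stopping once the scale is at most $2^{1/\sigma}$. This produces $O(\ln\ln\tau)$ pairs $(u,u')$, each with $u'/u\ge2$.

For each pair, apply Lemma 2 to the slab $[-u'^{3/2},-u^{3/2}]$, with fresh auxiliary data. Put $N=\lfloor u'/u\rfloor$. For $2\le k\le N$, let $V_k$ be the increment of $F_-+G$ from $u$ to $ku$. Let $V_{-k}$ be the increment of $F_++G$ from $-u$ to $-ku$.

Typically $|W(\pm u)|\lesssim\sqrt u$. By F2, at all the points $\pm ku$, the profile $f$ typically differs from the profile at time $-u^{3/2}$ by a constant and an error $\lesssim\sqrt u$. Hence $\max W\le\Lambda$ typically implies $V_{\pm k}\le b:=\Lambda^C\sqrt u$ for all $k$.

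Choose a smooth $\zeta:\mathbb R\to[0,1]$ equal to 1 below 1 and to 0 above 2. Put
$$\Phi=\prod_{2\le|k|\le N}\zeta(V_k/b).$$
The two sides are independent by F3, and Brownian oscillations between consecutive points are typically below $b$. Thus (9) gives $\mathbb E\Phi\lesssim u/u'$.

The conditional derivative of $\Phi$ is at most $C/b$ times a sum of $4N$ densities $P$. By F1, the tilts only translate these densities in law. The Clark–Ocone formula and F2 give
$$\int_0^T\!\!\int\mathbb EP^2\le{\rm Var}\,h(0,T)\le CT^{2/3}\qquad(T\ge1),$$
where the outer integral is over the duration. This also controls durations below 1, so Lemma 1(b) gives $\int_0^T\!\int S^2\le CT^{1/3}$. By (7) and Hölder's inequality,
$$\int_0^T\!\!\int[\![P]\!]_r^2\le CT^{2/3-(1-\alpha)/3}.$$
Taking $T=u'^{3/2}$ in (8),

$$[\![\Phi-\mathbb E\Phi]\!]_r^2\le C(u'/u)^3\,u'^{-(1-\alpha)/2}=C(u/u')^2 .$$

Therefore $[\![\Phi]\!]_r\lesssim u/u'$.

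Different pairs use disjoint slabs and disjoint increments of $G$, so their seminorms multiply. Let $U_R$ be $\Lambda^C$ times the product of all the $\Phi$, averaged over $G$ and the auxiliary data. Then $[\![U_R]\!]_r\le\Lambda^{C\ln\ln\tau}/R$. ∎

Take $R=L$, and use $\Delta^x\le P^x+P^0$ when $|x|>L$. For $|x|\ge1$ we obtain

$$\int[\![P^0]\!]_r^2\,dy\le\tau^{-2/3+o(1)},\qquad\int[\![\Delta^x]\!]_r^2\,dy\le\tau^{-2/3+o(1)}\min(1,|x|/L).\tag{10}$$

These bounds hold for every $s\ge0$, because decreasing $s$ amounts to averaging over old noise.

Now let $\Phi$ be 1-Lipschitz in each of $n$ increments $f(x_k)-f(0)$, where $1\le|x_k|\le\ell$. Inserting (10) in (8) and integrating over $\tau$ gives

$$[\![\Phi-\mathbb E\Phi]\!]_r\le n\,\ell^{1/4+o(1)} .\tag{11}$$

*Factorization –* Let $\Pi_{\tau,s}(y)$ be $\mathbb E[P^0(y)\mid\xi]$, written as a function of the noise in $[-s,0]$ recentered at $y$. It is the joint density of the polymer's position at time 0 and the past noise seen from that position. Fix $\epsilon=10^{-4}$.

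**Proposition.** *There is a chaos sequence $M=(M_n)$, with $M_0=1$ and $[\![M]\!]_r<\infty$ for every $r<1$, such that*

$$\int[\![\Pi_{\tau,s}(y)-S(y,\tau)M]\!]_r^2\,dy\le C\tau^{-2/3-c}\qquad\text{for all }s\ge\tau^{1-15\epsilon}.$$

*The constants $C$ and $c>0$ depend on $r$.*

*Proof.* Put $T=\tau^{1-15\epsilon}$ and $R=T^{2/3}=L\tau^{-10\epsilon}$. Let $I$ be the noise in $[-T,0]$ and $B$ the profile at time $-T$, so that $f=\mathcal TB$. Write $g$ for $\ln Z(0|\cdot)$ across the future slab.

*Step 1: errors in $L^1$ suffice.* Suppose that
$$\int\mathbb E|\Xi(y)|\,dy\le C\tau^{-c},\qquad\mathbb E|\Xi(y)|\le2S(y,\tau),\qquad\int\mathbb E\,\Xi^2dy\le\tau^C.$$
Cauchy–Schwarz and Lemma 1(b) give $\int(\mathbb E|\Xi|)^2\le C\tau^{-2/3-c/2}$. By (7), for sufficiently small fixed $r_0>0$,

$$\int[\![\Xi]\!]_{r_0}^2\,dy\le C\tau^{-2/3-c/4}.\tag{12}$$

In the applications below, the polynomial $L^2$ bound follows from Lemma 1(a,c).

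*Step 2: old noise is irrelevant.* Put $d=L\tau^{-32\epsilon}$ and $\delta=L\tau^{-130\epsilon}$. Let $O$ be the list of values $B(k\delta)-B(0)$, $|k\delta|\le2\bar L$, each blurred by an independent Gaussian of variance $\delta$. Let $B'$ be a conditionally independent copy of $B$ given $O$, and put $f'=\mathcal TB'$. Let $p$ and $p'$ be the probability densities proportional to $e^{f+g}$ and $e^{f'+g}$. We claim that

$$\mathbb E\|p-p'\|_{L^1}\lesssim\tau^{-\epsilon}.\tag{13}$$

Normalize $B(0)=B'(0)=0$. Typically $|B-B'|\lesssim\sqrt\delta$ on $[-2\bar L,2\bar L]$, so $|f-f'|\le b:=\Lambda^C\sqrt\delta$ on $[-\bar L,\bar L]$. Apply Lemma 1(d). Except with probability $\lesssim\sqrt\delta\,\tau/d^2=\tau^{-\epsilon}$, both densities have negligible mass outside one interval of length $2d$.

Cut $[-\bar L,\bar L]$ into cells of length $d$, and let $[a,a+5d]$ consist of a cell and its four nearest neighbors. It remains to sum, over cells, the expected $p$-mass of the cell on the event that $f-f'$ varies non-negligibly on $[a,a+5d]$.

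Apply Lemma 2 around $a$ to $[-T,0]$, and with time reversed to $[0,\tau]$. Typically a non-negligible contribution requires all of the following:

1. The past pair satisfies $\Theta(a)\ge\exp(-\Lambda^C\sqrt d)$.
2. The sum of the two $F_-$ rises by at most $\Lambda^C\sqrt d$ going from $a+5d$ to $a+R$.
3. The sum of the two $F_+$ rises by at most $\Lambda^C\sqrt d$ going from $a$ to $a-R$.

Indeed, if the first fails, $f$ and $f'$ have the same increments on $[a,a+5d]$ up to negligible errors. If either of the others fails, $f+g$ somewhere far exceeds its values on the cell.

The three events are independent by F3. Each has probability $\lesssim(d/R)^{1/2}$, by Lemma 2 and (9). The sum over cells is therefore $\lesssim(L/d)(d/R)^{3/2}=\tau^{-\epsilon}$, which proves (13).

Now define
$$P^\flat(y)=\mathbf 1_{|y|\le\bar L}\;\mathbb E\big[\min(P^0(y),U_R\circ\vartheta_y)\bigm|I,O\big].$$
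By (13) and Lemma 3, $\int\mathbb E|P^0-P^\flat|\,dy\lesssim\tau^{-\epsilon}$. Hence (12) applies to $P^0-P^\flat$.

Averaged over the blurring, $P^\flat$ is a Gaussian convolution of a function bounded by $U_R\circ\vartheta_y$. For fixed $I$, it is thus Lipschitz in each of the $n\lesssim L/\delta$ increments of $B$, with constant $\delta^{-1/2}U_R\circ\vartheta_y$. Apply (11) to the noise before $-T$, conditionally on $I$ in both copies. This gives

$$\int[\![P^\flat-\mathbb E[P^\flat\mid I]]\!]_{r_0}^2\,dy\le\tau^{o(1)}\frac{L}{R^2}\,\frac{n^2L^{1/2}}{\delta}\le\tau^{-1+410\epsilon+o(1)} .$$

Combining the two estimates,

$$\int[\![\Pi_{\tau,s}-\Pi_{\tau,T}]\!]_{r_0}^2\,dy\le C\tau^{-2/3-c}.\tag{14}$$

By orthogonality, (14) remains true with $T$ replaced by any value between $T$ and $s$.

*Step 3: the recent noise has a universal law.* Keep $T$ and $I$ fixed, but start the polymer at any time $\tau'\in[\tau^{1-\epsilon},\tau]$. Put
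$$L'=\tau'^{2/3},\qquad\ell=L\tau^{-\epsilon},\qquad\ell_1=L\tau^{-2\epsilon}.$$
Let $X$ be a sample from $p\propto e^{f+g}$. We show that $(X,\vartheta_XI)$ is within $C\tau^{-c}$, in total variation, of a product law whose second factor does not depend on $\tau'$.

Take a mesh of spacing $\ell$ with an independent uniform shift. Let $\mathcal I$ be the union of its cells contained in $[-6\Lambda L',6\Lambda L']$. Condition on $g_2$, on $g$ outside $\mathcal I$, and on $g$ at the mesh points. By F4, the density of $g$ relative to independent bridges is proportional to $\exp(-\int_{\mathcal I}e^{g_2-g})$.

The Gaussian $L^1$ Poincaré inequality bounds the mean total variation distance to these bridges by $C\sqrt\ell\;\mathbb E\int_{\mathcal I}e^{g_2-g}$. To estimate this, let $\phi$ be a trapezoid equal to 1 on $\mathcal I$ and supported on an interval twice as long. Integration by parts in F4, together with $\mathbb Eg(y)={\rm const}-y^2/2\tau'$, gives

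$$\mathbb E\int\phi\,e^{g_2-g}=\mathbb E\int\phi'\,dg=\frac1{\tau'}\int\phi .$$

The distance is therefore $\lesssim(\ell/L')^{1/2}\le\tau^{-\epsilon/6}$. At this cost we may treat $g$, like $B$, as a Brownian bridge on every cell.

Let $X_*$ maximize $B+g$ on $[-6\Lambda L',6\Lambda L']$. By the modulus of continuity, the density $p_0\propto e^{B+g}$ typically gives mass at least $1/\tau$ to $[X_*-1,X_*+1]$. Hence typically $|X_*|\le2\Lambda L'$, and shifting the window by at most $\ell_1$ does not change $X_*$. The argument of Lemma 1(b) then shows that a translation by at most $\ell_1$ changes the law of $X_*$ by $\lesssim\ell_1/L'$ in total variation.

Condition further on $B$ outside $\mathcal I$ and at the mesh points, and on the position and value of the maximum of $B+g$ in every cell. This determines $X_*$. Seen from $X_*$, the depth of $B+g$ below its maximum consists of two independent three-dimensional Bessel bridges. The difference $B-g$ is an independent Brownian bridge. All three have variance parameter 2, and their end-to-end increments are typically $\lesssim\sqrt\ell$.

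Because of the random shift, $X_*$ is at least $\ell^{3/4}\ell_1^{1/4}$ from the mesh, except with probability $2(\ell_1/\ell)^{1/4}$. A Gaussian bridge of length $t\ge2\ell_1$ and increment $h$, observed over length $\ell_1$, is within $C(\ell_1+|h|\sqrt{\ell_1})/t$ of a free motion in total variation. This also applies to the Bessel bridges, which are moduli of three-dimensional Gaussian bridges.

Let $\mathcal P$ denote the increments of $(B,g)$ within distance $\ell_1$ of $X_*$. We have shown that, up to an error $C\tau^{-c}$, $\mathcal P$ is independent of $X_*$ and has a law that does not depend on $\tau'$. Furthermore, $\vartheta_{X_*}I$ is a white noise independent of $(X_*,\mathcal P)$.

By F2 and continuity, typically $|f-B+T/24|\le b:=\Lambda^C\sqrt R$ throughout the window. Apply Lemma 1(d) to $p_0$ with $d=\ell_1/8$. Except with probability $\lesssim\sqrt R\,\tau/\ell_1^2=\tau^{-\epsilon}$, the density $p$ has negligible mass farther than $\ell_1/2$ from $X_*$.

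Polymers crossing $I$ typically move a distance $\lesssim R\ll\ell_1$. On the remaining interval, $f$ can therefore be computed, with negligible error, from $B$ within distance $\ell_1$ of $X_*$. Thus $X-X_*$ is effectively drawn from a fixed kernel of $(\mathcal P,\vartheta_{X_*}I)$.

It follows that $(X-X_*,\vartheta_XI)$ is, up to $C\tau^{-c}$, independent of $X_*$ with a law not depending on $\tau'$. Since translations by $\ell_1$ barely change the law of $X_*$, the claim follows.

Put $M^\tau=\int_{|y|\le\bar L}\Pi_{\tau,T}(y)\,dy$. Using the claim at $\tau$ and at $\tau'$, we get

$$\int\mathbb E\big|\Pi_{\tau',T}(y)-S(y,\tau')M^\tau\big|\,dy\le C\tau^{-c}.\tag{15}$$

*Step 4: conclusion.* Equations (12), (14) and (15) give, for $s\ge T$ and $r=r_0$,

$$\int[\![\Pi_{\tau',s}-S(\cdot,\tau')M^\tau]\!]_r^2\,dy\le C\tau'^{-2/3-c}.\tag{16}$$

For every $r'<1$, (10) and Cauchy–Schwarz give $[\![M^\tau]\!]_{r'}\le\tau^{o(1)}$. So the left side of (16) at $r'$ is at most $\tau'^{-2/3+o(1)}$. It is a power series in $r$ with nonnegative coefficients. Log-convexity between $r_0$ and some $r'>r$ therefore proves (16) for every $r<1$, with a smaller $c$.

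Equation (16) also holds with $M^{\tau'}$ in place of $M^\tau$. Since $\int S^2\ge c\tau'^{-2/3}$,
$$[\![M^\tau-M^{\tau'}]\!]_r\le C\tau^{-c}\qquad(\tau^{1-\epsilon}\le\tau'\le\tau).$$
These errors are summable along $\tau,\ \tau^{1/(1-\epsilon)},\ \tau^{1/(1-\epsilon)^2},\dots$. Hence $M^\tau$ converges at a power rate, in every seminorm, to a sequence $M$ with $M_0=1$. ∎

*Proof of the Theorem –* Return to the units of (2). Rescaling preserves the chaos order, so the Proposition provides a sequence $M^\pm$ for each mode. Define
$$m(\rho)=\langle M^+,M^-\rangle_\rho .$$
This series converges for $|\rho|<1$, and $m(0)=1$. By (8),

$$K(t)=\rho\sqrt{A_+A_-}\int_0^td\tau\int\big\langle\Pi^+_{\tau,t-\tau}(y),\Pi^-_{\tau,t-\tau}(y)\big\rangle_\rho\,dy .$$

The same formula gives $\Sigma$ when each $\Pi(y)$ is replaced by $\Pi(y-x)-\Pi(y)$.

Use $|\langle\Phi,\Psi\rangle_\rho|\le[\![\Phi]\!]_{|\rho|}[\![\Psi]\!]_{|\rho|}$. The Proposition allows us to replace $\Pi^\pm$ by $S_\pm M^\pm$ in the $y$ integral, with error $O(\tau^{-2/3-c})$. The excluded times $t-\tau=O(t^{1-15\epsilon})$ contribute at most $t^{1/3-15\epsilon+o(1)}$, by (10). Bounded $\tau$ contributes $O(1)$. This proves (4).

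For (5), use the same argument on $\tau\le|x|^{3/2+\kappa}$. By the second bound in (10), larger $\tau$ contributes at most $|x|^{1/2-\kappa/3+o(1)}$ to both $\Sigma$ and the main term. A sufficiently small $\kappa>0$ gives (5), uniformly in $t$.

Lemma 1(b) and F5 allow dominated convergence in Fourier space, with $\hat S_\pm(k,\tau)$ replaced by $\hat f_{\rm KPZ}(k(\Gamma_\pm\tau)^{2/3})$. This shows that the integral in (4) is asymptotic to a positive multiple of $t^{1/3}$. Together with $\int_0^\infty(1-\cos u)u^{-3/2}du=\sqrt{2\pi}$, it gives (6).

Finally, Gaussian interpolation gives
$$\frac{dK}{d\rho}=\iint\mathbb E[\mathcal DH_+\,\mathcal DH_-]\ge0,$$
because each derivative is a positive multiple of a polymer density. Hence $\rho\,m(\rho)$ is nondecreasing. It vanishes at 0 with slope 1, so $m>0$ on $(-1,1)$. ∎

*Discussion –* The cross-correlations obey dynamic scaling with their own exponents, $\chi_\times=1/4$, $\beta_\times=1/6$ and $z=3/2$. Relative to the KPZ terms they decay as $t^{-1/3}$ and $|x|^{-1/2}$. Thus the cross-noise has scaling eigenvalue exactly $-1/2$ for every $|\rho|<1$. At leading order, all higher powers of $\rho$ only change the amplitude $D_\times$.

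For the symmetric couplings (3), the steady state satisfies

$$\mathbb E[h_0(x)-h_0(0)]^2=\frac{D\,|x|}{2\nu(1-\rho^2)}-\frac{\rho}{4(1-\rho)}\,\Sigma(x,\infty).$$

By (6), the last term is a nonzero multiple of $|x|^{1/2}$ at large distances whenever $\rho\ne0$. A rapidly decaying slope correlator would give a bounded correction. The finite correlation length assumed in [4] therefore does not exist on their Cole–Hopf line away from the FD point. In the integrated sense, the slope correlator has an $|x|^{-3/2}$ tail. The susceptibility ratio predicted in [4] is nevertheless correct there, since $\Sigma=o(|x|)$.

At large scales the increments of $h_0$ and $h_1$ have correlation coefficient $-\rho$. The limiting state thus belongs to the extension of the FD subspace by cross-correlated noise, a term whose study was left open in [1].

Our results are restricted to Cole–Hopf couplings. They do not establish $z=3/2$ on the rest of the FD subspace, nor the exponents measured in [1] for one-way coupling. We have not found $m(\rho)$ in closed form.

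**References**

[1] A.-L. Barabási, Phys. Rev. A **46**, R2977 (1992).

[2] D. Ertaş and M. Kardar, Phys. Rev. Lett. **69**, 929 (1992); Phys. Rev. E **48**, 1228 (1993).

[3] T. Funaki and M. Hoshino, J. Funct. Anal. **273**, 1165 (2017).

[4] D. Roy, A. Dhar, M. Kulkarni and H. Spohn, arXiv:2504.04162.

[5] H. Weinberger, P. Comaron and M. H. Szymańska, arXiv:2411.07095.

[6] M. Sales and H. Yoshino, Phys. Rev. E **65**, 066131 (2002). For residual correlations in the functional renormalization group, see P. Le Doussal, Phys. Rev. Lett. **96**, 235702 (2006).

[7] S. Ganguly and A. Hammond, arXiv:2010.05837.

[8] Z. Himwich and S. Parekh, arXiv:2404.16801; D. Ahlberg, M. Hillairet and E. Toropova, arXiv:2601.05361; S. Ganguly, V. Ginsburg and Z. Himwich, arXiv:2607.18194.

[9] C. Janjigian, F. Rassoul-Agha and T. Seppäläinen, arXiv:2211.06779.

[10] M. Prähofer and H. Spohn, J. Stat. Phys. **115**, 255 (2004).

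[11] I. Benjamini, G. Kalai and O. Schramm, Publ. Math. IHÉS **90**, 5 (1999); C. Garban, G. Pete and O. Schramm, Acta Math. **205**, 19 (2010).

[12] E. Cator and L. Pimentel, Stochastic Process. Appl. **125**, 538 (2015).

[13] D. Dauvergne, S. Sarkar and B. Virág, Ann. Probab. **50**, 1947 (2022); S. Das and W. Zhu, arXiv:2203.03607.

[14] G. Amir, I. Corwin and J. Quastel, Comm. Pure Appl. Math. **64**, 466 (2011); T. Alberts, C. Janjigian, F. Rassoul-Agha and T. Seppäläinen, arXiv:2208.11255.

[15] I. Corwin and P. Ghosal, arXiv:1810.07129, Theorems 1.13 and 1.14.

[16] S. Groathouse, F. Rassoul-Agha, T. Seppäläinen and E. Sorensen, arXiv:2309.17276, Theorems 1.1 and 1.2. The independence of $\Theta$ and $F_+$ is the output theorem of N. O'Connell and M. Yor, Stochastic Process. Appl. **96**, 285 (2001).

[17] I. Corwin and A. Hammond, Probab. Theory Relat. Fields **166**, 67 (2016).

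[18] M. Balázs, J. Quastel and T. Seppäläinen, J. Amer. Math. Soc. **24**, 683 (2011); A. Borodin, I. Corwin, P. Ferrari and B. Vető, Math. Phys. Anal. Geom. **18**, 20 (2015).
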